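\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\nx}{\mathsf{next}}
\newcommand{\pv}{\mathsf{prev}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\hop}{\mathsf{hop}}
\newcommand{\jump}{\mathsf{jump}}
\newcommand{\data}{\mathsf{data}}
\newcommand{\name}{\mathrm{name}}

\title{Word problems of cellular automata groups and the treewidth of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

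\begin{abstract}
We relate the word problem in groups of reversible cellular automata on a finitely generated group $G$ to the treewidth $w(n)$ of the $n$-ball of $G$. Up to polynomial factors, this problem can be hard for co-nondeterministic time $w(n)$, and it is solvable in space $w(O(n))$ if $G$ has word problem in PSPACE. On every amenable group that is not virtually nilpotent, it can lie outside co-NP, unconditionally. Hence, unless NP $=$ PSPACE, the co-NP bound characterizes the virtually nilpotent groups. Salo had obtained this under Grigorchuk's Gap Conjecture. We raise his PSPACE lower bound to co-NEXPTIME on all solvable groups of exponential growth, on $F_2\times F_2$ and on the Grigorchuk group, and determine the complexity on hyperbolic groups without $2$-torsion. We also show that the cellular automata on $G$ can embed in those on $\Z^d$ only if $G$ has growth $O(n^d)$.
\end{abstract}

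\section{Introduction}

Let $G$ be an infinite finitely generated (f.g.) group and $A$ a finite alphabet with at least two symbols. The automorphisms of the full shift $A^G$ are the reversible cellular automata on $G$, and a f.g.\ group of them is a \emph{CA group on $G$}. We ask how the geometry of $G$ determines the difficulty of the word problem in such groups.

Salo \cite{Sa25} compared this difficulty with the growth function $\gamma(n)=|B_n|$, where $B_n$ is the $n$-ball in a Cayley graph of $G$. We compare it with the treewidth of the ball, and write
\[ w(n)=w_G(n)=\tw(B_n)+1. \]
Our lower bounds hold for the same subshifts as his. Call $X\subset A^G$ \emph{rich} if it is a subshift of finite type containing a finite-support point with trivial stabilizer. Full shifts are rich.

The idea is as follows. A short word in fixed automorphisms can inspect every vertex of a tree of small height written in the configuration, however many vertices there are. We let the tree fill a ball, and use edges of $G$ outside the tree as wires. The amount of computation that can be wired up in this way is essentially the treewidth. The main obstacle is that a local rule cannot see whether a wire returns to the tree that it left. We overcome this by counting.

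\subsection{Complexity-theoretic results}

The following are proved in \cite[Theorems A, B, D and E]{Sa25}.
\begin{itemize}
\item If $G$ is virtually nilpotent, every CA group on $G$ has word problem in co-NP.
\item If $\gamma$ is \emph{at least stretched exponential}, that is, at least $\exp(n^\beta)$ for some $\beta>0$ and all large $n$, and $X$ is rich, then some f.g.\ subgroup of $\Aut(X)$ has PSPACE-hard word problem.
\item On free and surface groups, every CA group has word problem in PSPACE.
\item On $\Z_2\wr\Z$, some CA group has co-NEXPTIME-complete word problem.
\end{itemize}
The first two items cover all groups if a version of Grigorchuk's Gap Conjecture holds. That conjecture is open \cite{Gr14,Gr26}. Our first theorem locates the boundary of co-NP without it.

\begin{maintheorem}\label{thm:A}
If $G$ is amenable and not virtually nilpotent, and $X\subset A^G$ is rich, then $\Aut(X)$ has a f.g.\ subgroup whose word problem is not in co-NP. Consequently, the following are equivalent.
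\begin{enumerate}
\item $\mathrm{NP}\neq\mathrm{PSPACE}$.
\item The f.g.\ groups on which every CA group has word problem in co-NP are exactly the virtually nilpotent ones.
\end{enumerate}
\end{maintheorem}

The conclusion differs from PSPACE-hardness for a reason. In a CA group, nontriviality of words of length $n$ has nondeterministic circuits of size $n^{O(1)}\gamma(O(n))$. So PSPACE-hardness on a group whose growth is not at least stretched exponential would give every PSPACE language nondeterministic circuits of size $2^{n^\varepsilon}$, for every $\varepsilon>0$ and infinitely many $n$.

Theorem~\ref{thm:A} comes from a simulation that works on every group, and which gives our main result.

\begin{maintheorem}\label{thm:B}
Let $G$ be any infinite f.g.\ group, and let $X\subset A^G$ be rich.
\begin{enumerate}
\item There is a f.g.\ group $\GG\leq\Aut(X)$ whose word problem is hard for co-$\mathrm{NTIME}(w(n^d)/n^{3d})$, for every integer $d\geq1$, under polynomial-time Turing reductions. If $G$ has word problem in NP, many-one reductions suffice, with $3$ replaced by a larger constant.
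\item If $G$ has word problem in PSPACE, then every CA group on $G$ has word problem in $\mathrm{SPACE}(n^Cw(Cn))$ for some $C$.
\end{enumerate}
\end{maintheorem}

The second part is Salo's splitting algorithm, adapted to treewidth. Free groups and $\Z_2\wr\Z$ show that, barring a collapse of complexity classes, the upper bound cannot use time in place of space, nor the lower bound space in place of time.

Salo asks on which groups co-NEXPTIME-completeness occurs, and singles out polycyclic groups, $F_2\times F_2$ and hyperbolic groups. The next two theorems treat these cases.

\begin{maintheorem}\label{thm:C}
Suppose that $G$ has a f.g.\ subgroup which is one of the following:
\begin{enumerate}
\item solvable and not virtually nilpotent;
\item of growth between $\exp(n^\beta)$ and $\exp(n^\alpha)$, where $0<\beta\leq\alpha<1$;
\item a direct product of two groups of at least stretched exponential growth;
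\item one-ended hyperbolic, not virtually a surface group, and without a splitting over a two-ended subgroup.
\end{enumerate}
Then the group $\GG$ of Theorem~\ref{thm:B} has co-NEXPTIME-hard word problem under Turing reductions. If $G$ has word problem in NP and $X=A^G$, the word problem of $\GG$ is co-NEXPTIME-complete under many-one reductions.
\end{maintheorem}

The second item includes the first Grigorchuk group, so exponential growth is not needed for co-NEXPTIME-completeness.

\begin{maintheorem}\label{thm:D}
Let $G$ be a non-elementary hyperbolic group without $2$-torsion. The hardest word problems of CA groups on $G$ are PSPACE-complete if the boundary of $G$ has conformal dimension at most $1$, and co-NEXPTIME-complete otherwise.
\end{maintheorem}

The geometric input for hyperbolic groups is due to Bensaid, Genevois and Tessera \cite{BeGeTe26}, Louder and Touikan \cite{LoTo17}, and Carrasco and Mackay \cite{CaMa22}. For amenable groups we use an argument of Le Coz and Gournay \cite{LeGo19} on separation profiles.

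\subsection{Non-embeddability results}

Salo also shows that $\Aut(A^G)$ does not embed in $\Aut(B^{\Z^d})$ if $G=\Z^D$ with $D>d$, or if $G$ has at least stretched exponential growth \cite[Theorems F and H]{Sa25}. His obstruction is \emph{simplistic growth}: the largest order of a simple subgroup containing a nontrivial element of given word norm. He asks whether one can always reach $(e^{\gamma(n)/\mathrm{polylog}(n)})!$. One can, without the logarithmic loss.

\begin{maintheorem}\label{thm:E}
Let $G$, $X$ and $\GG$ be as in Theorem~\ref{thm:B}. There is $c>0$ such that, for all large $n$, the group $\GG$ contains an alternating group of degree at least $2^{c\gamma(n)}$ with a nontrivial element of word norm $O(n)$. If $\GG$ embeds in $\Aut(B^{\Z^d})$ for some alphabet $B$, then $\gamma(n)=O(n^d)$.
\end{maintheorem}

This contains both of the nonembedding theorems just quoted, and $G=\Z^d$ shows that the exponent is optimal.

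\section{Definitions and standard tools}

\subsection{Conventions}

Groups have a fixed finite symmetric generating set $S$ and the left-invariant word metric. A set is \emph{$k$-separated} if distinct points of it are at distance greater than $k$. The shift action is $(gx)_h=x_{g^{-1}h}$, and the support of $x$ is $\{g: x_g\neq0\}$.

A language is in $\mathrm{NTIME}(t)$ if it is the language of a multitape nondeterministic Turing machine that has an accepting computation of at most $t(|\xi|)$ steps on each sufficiently long member $\xi$. Numbers in inputs are binary, unless written $1^n$.

\subsection{Treewidth}

A \emph{tree decomposition} of a finite graph $\Gamma$ is a family of vertex sets, called bags, indexed by a tree. Each edge must lie in a bag, and the bags containing a given vertex must form a nonempty subtree. The least possible size of the largest bag is $\tw(\Gamma)+1$. We use three standard facts. Treewidth does not increase on passing to subgraphs. A graph obtained by gluing graphs along cliques, in the pattern of a tree, has the maximum of their treewidths. Finally, one can delete at most $\tw(\Gamma)+1$ vertices of $\Gamma$ so that every remaining component has at most $|\Gamma|/2$ vertices.

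For $F,T\subset G$, let $F[T]$ be the graph on $F$ in which distinct $g,g'$ are adjacent when $g^{-1}g'\in T\cup T^{-1}$. Thus $w(n)=\tw(B_n[S])+1$.

\begin{lemma}\label{lem:tw}
\begin{enumerate}
\item Assign to each vertex $v$ of $\Gamma'$ a nonempty connected set $Z_v$ of vertices of $\Gamma$. Suppose that $Z_v\cup Z_{v'}$ is connected for adjacent $v,v'$, and that each vertex of $\Gamma$ lies in $Z_v$ for at most $c$ vertices $v$. Then $\tw(\Gamma')+1\leq c(\tw(\Gamma)+1)$.
\item If $F\subset B_n$ and $\emptyset\neq T\subset B_\ell$, where $\ell\geq1$, then $\tw(F[T])+1\leq2\ell|T|\,w(n+\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, replace each bag by the set of $v$ such that $Z_v$ meets it. For the second, let $P$ be a union of geodesics from $1$ to the elements of $T$, one for each. Take $Z_g=gP$ and $c=|P|\leq2\ell|T|$.
\end{proof}

In particular, $w_H(n)\leq Cw_G(Cn)$ for a f.g.\ subgroup $H\leq G$ and some $C$. So the properties of $w$ being polynomially bounded, or at least stretched exponential, do not depend on $S$.

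We need the following consequence of the approximate max-flow min-cut theorem \cite{LeRa99,FeHaLe08}; see Marx \cite[Section 3]{Ma10}, who uses it to prove lower bounds for constraint satisfaction. \emph{If $\tw(\Gamma)>3t$, where $t\geq1$, there are a set $W$ of $2t+1$ vertices and random paths $P_{ab}$ from $a$ to $b$, for $a,b\in W$, such that $\sum_{a,b}\Pr(v\in P_{ab})=O(t\log 2t)$ for every vertex $v$.} The implied constant is absolute.

\begin{lemma}\label{lem:routing}
Let $\Gamma$ be connected with $\tw(\Gamma)>3t$, and let $c_0$ be a vertex of $\Gamma$. Let $\Gamma'$ be a graph on $\{0,\ldots,t-1\}$ with degrees at most $\Delta$. There is an injection of the vertices of $\Gamma'$ into $\Gamma$ with $0\mapsto c_0$, and for each edge a path joining the images of its ends, such that each vertex of $\Gamma$ lies on $O(\Delta\log|\Gamma|)$ of these paths.
\end{lemma}

\begin{proof}
Put $1,\ldots,t-1$ at distinct points of $W\setminus\{c_0\}$, and route the edges at $0$ arbitrarily. Independently for every other edge $ab$, choose $z\in W$ uniformly, follow $P_{az}$ and then $P_{zb}$, and erase loops. The expected number of these paths through a vertex is $O(\Delta\log2t)$. A Chernoff bound and a union bound over the vertices finish the proof.
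\end{proof}

\subsection{Markers}

The following variant of the marker lemma of \cite{Sa25} is our only use of richness. All local rules are understood to commute with the shift.

\begin{lemma}\label{lem:markers}
Let $X$ be rich and $C$ a positive integer. There are $k\geq6$, a set $\Sigma$ of size $C\gamma(100k)$, and a local rule which assigns to each $x\in X$ a $k$-separated set of \emph{sites} in $G$, each with a \emph{state} in $\Sigma$, such that the following hold.
\begin{enumerate}
\item Every finite $k$-separated set, with any choice of states, arises from some $x\in X$.
\item The group of all local rules which update the states, leave the sites in place, and have a local inverse, embeds in $\Aut(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in X$ have finite support and trivial stabilizer. Choose $\rho$ such that $B_\rho$ contains this support and $X$ is defined by forbidden patterns on $B_\rho$. Finite-support points of $X$ whose supports are more than $2\rho$ apart can be superposed within $X$.

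For large $r$, choose a $4\rho$-separated $T\subset B_{r-\rho}$ with $|T|=\Omega(\gamma(r))$. For $\sigma\subset T$, let $x_\sigma$ be the superposition of the points $tp$, $t\in\sigma$. The copies of $p$ in $x_\sigma$ are the classes of the relation ``distance at most $2\rho$'' on its support. Hence $gx_\sigma=x_{\sigma'}$ implies $g\sigma=\sigma'$, and then $g\in B_{2r}$ if $\sigma\neq\emptyset$. A given $g\neq1$ preserves at most $2^{|T|/2}$ subsets of $T$. So the $x_\sigma$ represent at least $2^{|T|}/\gamma(2r)-2^{|T|/2}$ free orbits. By submultiplicativity of $\gamma$, this exceeds $C\gamma(600r)$ for large $r$. Fix such an $r$, put $k=6r$, and let $\Sigma$ index $C\gamma(100k)$ points $x_\sigma$ in distinct free orbits.

Say that $x$ has a \emph{marker} at $v$ if it agrees on $vB_{3r}$ with $vx_{\sigma'}$ for some $\sigma'\in\Sigma$. We claim:
\begin{equation}\label{eq:marker}
\text{if $x$ agrees with $ux_\sigma$ on $uB_{5r}$, where $\sigma\in\Sigma$, its only marker in $uB_{4r}$ is at $u$.}
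\end{equation}
Indeed, the support of such a marker $vx_{\sigma'}$ lies in $uB_{5r}$, hence in $uB_r$. So $d(u,v)\leq2r$ and $uB_r\subset vB_{3r}$. This gives $ux_\sigma=vx_{\sigma'}$, and thus $u=v$.

Call $u$ a site with state $\sigma\in\Sigma$ if $x$ agrees with $ux_\sigma$ on $uB_{5r}$ and has no other marker in $uB_{6r}$. Superposition and \eqref{eq:marker} give the first item. To change states, overwrite $uB_r$ at each site $u$. The result lies in $X$. The set of markers is unchanged: within distance $4r$ of a site this follows from \eqref{eq:marker}, and elsewhere the relevant ball is untouched. If a marker $v$ is not a site and has no other marker within $6r$, then $vB_{5r}$ is untouched. So the set of sites is unchanged too. Overwriting respects composition, and changes $x$ exactly when it changes a state. This gives the second item.
\end{proof}

\section{Ripple catching on arbitrary trees}\label{sec:ripple}

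In this section we define the group $\GG$, and construct short words that check a formula at all vertices of a tree at once.

\subsection{The group}

Apply Lemma~\ref{lem:markers} with a suitable $C$, and put $K=100k$. We give each site $u$ two \emph{cells}, $u^-$ and $u^+$, and read its state as consisting of
\begin{itemize}
\item an \emph{offset} in $B_K$;
\item for each of its cells $c$, a \emph{flag} bit and a bit $\data(c)$;
\item for each of its cells $c$, registers $R_1(c),R_2(c),R_3(c)\in\Z/2\Z$;
\item registers $Y(u),Y'(u)\in\{0,1,2\}$ and $Z(u)\in\{0,1\}^3$.
\end{itemize}
Only the registers will ever change. The sites, offsets, flags and data bits are called \emph{static}.

If $u$ has offset $g$, its \emph{parent} is $ug$ when this is a site, and $u$ otherwise. A \emph{root} is a site that is its own parent. The \emph{children} of $u$ are the other sites with parent $u$, ordered by a fixed order on their offsets. The descendants of a root $o$, including $o$, form a tree $V(o)$. Distinct roots have disjoint trees.

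Depth-first search defines a permutation $\nx$ of the cells, with inverse $\pv$. It sends $u^-$ to $v^-$ for the first child $v$ of $u$, or to $u^+$ if there is no child. It sends $u^+$ to $u^-$ if $u$ is a root. Otherwise it sends $u^+$ to $v^-$ for the next sibling $v$, or, failing that, to $v^+$ for the parent $v$. If $V(o)$ is finite, its $2|V(o)|$ cells form one cycle $c_0=o^-,c_1,c_2,\ldots$, the \emph{tour}. We call $o^-$ a \emph{start cell}.

A \emph{predicate} assigns a bit to each cell, by a local rule reading only static information. A \emph{pointer} $p$ similarly assigns a nearby cell $c\cdot p$ to each cell $c$; it need not be injective. Write $u$ for the site of $c$, and let $g$ range over $B_K$. The \emph{basic predicates} are the constant $1$, the flag, $\data$, ``$c$ is a start cell'', ``$ug$ is a site'' and ``$ug$ is the parent of $u$''. The \emph{basic pointers} are the identity, $\nx$, $\pv$, $\up$ and $\jump_g$. Here $c\cdot\up=v^-$ for the parent $v$ of $u$, while $c\cdot\jump_g$ is $(ug)^-$ if $ug$ is a site and $c$ otherwise.

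Section~\ref{sec:nonembedding} needs one more pointer. A cell $c$ is \emph{skipped} if it is flagged and $c\cdot\nx$ is not. The permutation $\hop$ fixes the skipped cells, and moves every other cell to the next cell that is not skipped, which is at most two steps ahead.

Let $\GG\leq\Aut(X)$ be generated by the following rules, each applied everywhere at once.
\begin{enumerate}
\item For $\{i,j,l\}=\{1,2,3\}$, basic predicates $f$ and basic pointers $p$: the rule $\tau_i(f)$ adds $f(c)$ to $R_i(c)$, the rule $E_{ij}(p)$ adds $R_j(c\cdot p)$ to $R_i(c)$, and the rule $\mu_i$ adds $R_j(c)R_l(c)$ to $R_i(c)$.
\item For $j\in\{1,2\}$: the rule $a_j$ applies the transposition $(0\;j)$ to $Y(u)$ if $R_2(u^-)=1$, $R_1(u^-)=R_1(u^+)=0$, and $Y'(v)=j$ for all children $v$ of $u$. The rule $b_j$ applies $(0\;j)$ to $Y'(u)$ if $R_2(u^-)=1$ and $Y(u)=j$.
\item For $j\in\{1,2\}$ and $\pi\in\Alt(\{0,1\}^3)$: the rule $\zeta_{j,\pi}$ applies $\pi$ to $Z(o)$ at the roots $o$ with $Y'(o)=j$.
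\item For $p\in\{\nx,\hop\}$: the \emph{rotation} replacing $R_1(c)$ by $R_1(c\cdot p)$. For each permutation of $\{0,1\}^4$: the \emph{gate} applying it to $(Z(o),R_1(o^-))$ at all roots $o$.
\end{enumerate}
We use the notations $\tau_i(f)$ and $E_{ij}(p)$ for arbitrary predicates and pointers as well.

\subsection{Formulas and ripples}

A \emph{formula} is a Boolean formula whose variables are values $f(c\cdot\omega)$, where $f$ is a basic predicate and $\omega$ is a word in the basic pointers, written out in full. It defines a predicate. The next lemma uses the register technique of Ben-Or and Cleve \cite{BeCl92}, a relative of Barrington's theorem \cite{Ba89}.

\begin{lemma}\label{lem:formula}
From a formula for $f$, one can compute in polynomial time a word in the generators of $\GG$ representing $\tau_i(f)$.
\end{lemma}

\begin{proof}
Write $f_p(c)=f(c\cdot p)$. For $\{i,j,l\}=\{1,2,3\}$, direct calculation gives
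\begin{align*}
E_{il}(pq)&=[E_{ij}(p),E_{jl}(q)], & \tau_i(f_p)&=[E_{ij}(p),\tau_j(f)],\\
\tau_i(f+f')&=\tau_i(f)\tau_i(f'), & \tau_i(ff')&=[[\mu_i,\tau_j(f)],\tau_l(f')].
\end{align*}
By repeated halving of $\omega$, the first line handles a variable with $O(|\omega|^2+1)$ generators. By Spira's theorem \cite{Sp71}, a formula can be rebalanced to logarithmic depth in polynomial time. By the second line, each level of it multiplies the word length by a constant.
\end{proof}

Salo's ripple catching \cite[Section 3]{Sa25} sends two signals towards the root of a ranked cone and takes a commutator. In the version below, a successful check is trustworthy whatever the timing of the signals, and the formula is evaluated only a bounded number of times.

A \emph{schedule} is a sequence of predicates $e_0,\ldots,e_n$. The element $(a_j\tau_2(e_t))^2$ acts like $a_j$, with the condition $R_2(u^-)=1$ replaced by $e_t(u^-)=1$. The same holds for $b_j$. The \emph{ripple} $U_j$ consists of rounds $t=0,\ldots,n$, where round $t$ applies first $(a_j\tau_2(e_t))^2$ and then $(b_j\tau_2(e_t))^2$.

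A root $o$ is \emph{clean} if $Y$, $Y'$ and $R_1$ vanish on $V(o)$. It is \emph{punctual} if $U_1$ ends with $Y'(o)=1$ when $o$ is initially clean. Since a ripple on $V(o)$ reads no register outside $V(o)$, punctuality depends only on the schedule and on static information.

\begin{lemma}\label{lem:ripple}
There is $1\neq\pi\in\Alt(\{0,1\}^3)$ with the following property. Given a schedule $e_0,\ldots,e_n$ and a predicate $f$, let $\psi$ apply $\pi$ to $Z(o)$ at each clean punctual root $o$ such that $f=1$ on all cells of $V(o)$, and do nothing else. Then $\psi$ is an explicit product of $O(n+1)$ generators, $O(1)$ copies of each $\tau_2(e_t)$, and $O(1)$ copies of $\tau_1(f)$.

The tree of a punctual root has height at most $n$. Conversely, $o$ is punctual in each of these cases:
\begin{enumerate}
\item $e_t$ says ``this site has depth $n-t$'', and $V(o)$ has height at most $n$;
\item every $e_t$ is the constant $1$, and $V(o)$ is finite with all leaves at depth $n$.
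\end{enumerate}
\end{lemma}

\begin{proof}
Run $U_1$ and $U_2$ separately from the same configuration. Call a register $Y(u)$ or $Y'(u)$ \emph{caught} if it holds $1$ at some moment of $U_1$ and $2$ at some moment of $U_2$. The ripple $U_1$ never changes a $2$, and $U_2$ never changes a $1$. So a caught register starts at $0$ and is changed in both ripples.

It follows that if $Y'(u)$ is caught, then so is $Y(u)$. If $Y(u)$ is caught, then $R_1$ vanishes on both cells of $u$, and $Y'(v)$ is caught for every child $v$. Moreover, $Y'(v)$ first becomes $1$ in an earlier round than $Y(u)$ does. Hence, if $Y'(o)$ is caught, then $o$ is clean and $V(o)$ has height at most $n$.

On a clean tree the two ripples differ only by exchanging $1$ and $2$. We conclude that $o$ is clean and punctual if and only if $U_j$ ends with $Y'(o)=j$ for both $j$. This also proves the height bound.

The ripples neither read nor write $Z$. Therefore
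\[ [\,U_1^{-1}\zeta_{1,\alpha}U_1,\;U_2^{-1}\zeta_{2,\beta}U_2\,] \]
applies $[\alpha,\beta]$ to $Z(o)$ at the clean punctual roots, and does nothing else. Take a second such element, for $\alpha',\beta'$, and conjugate it by $\tau_1(1+f)$. This replaces its condition $R_1=0$ by $R_1=1+f$. The commutator of the two elements is $\psi$, with $\pi=[[\alpha,\beta],[\alpha',\beta']]$. We can choose $\pi\neq1$ because $\Alt(8)$ is not metabelian.

In both of the listed cases, induction on $t$ shows that on a clean tree the registers $Y,Y'$ at depth $n-t$ first become $1$ in round $t$. So $Y'(o)=1$ after round $n$.
\end{proof}

\section{Nonembedding results}\label{sec:nonembedding}

We first prove Theorem~\ref{thm:E}, which only requires certifying that a tree is large.

\begin{lemma}\label{lem:graded}
For each $n\geq1$ there is a rooted tree on a finite $k$-separated subset of $G$, with edges of length at most $K$, all leaves at depth $2n$, and between $\Omega(\gamma(n))$ and $2^{O(n)}$ vertices.
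\end{lemma}

\begin{proof}
Take a maximal $10k$-separated set containing $1$, and join its points at distance at most $30k$. This graph is infinite and connected. Let $T$ be a breadth-first tree of its $n$-ball around $1$. Each point of $B_n$ is within $10k$ of $T$, so $|T|\geq\gamma(n)/\gamma(10k)$. Also $n<|T|\leq2^{O(n)}$.

Choose $g_1,g_2$ on a geodesic from $1$, at distances $k+1$ and $2k+2$. The points $y,yg_1,yg_2$, for $y\in T$, are distinct and form a $k$-separated set. Identify the cells $y^-,y^+$ of the tour of $T$ with $yg_1,yg_2$. Consecutive cells are then at distance at most $60k+4(k+1)\leq K$.

Choose $\lfloor|T|/n\rfloor$ disjoint arcs of $2n$ cells on the tour. If an arc begins with a cell of $y$, and $y$ has depth $s$, hang its first $2n-s$ cells as a path below $y$. Delete the vertices of $T$ with no such path below them. All leaves now have depth $2n$, and the paths contain at least $n\lfloor|T|/n\rfloor\geq|T|/2$ vertices.
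\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $L$ be the length of the tour of the tree in Lemma~\ref{lem:graded}. Choose $N=2^m-1$ with $L/2\leq N\leq L$, so that $m=O(n)$. Let $\sum_{i=0}^mp_iz^i$ be a primitive polynomial over $\Z/2\Z$. Every nonzero solution of the corresponding linear recurrence has least period $N$. Let $f(c)$ say that
\[ \sum_{i=0}^mp_i\,\data(c\cdot\hop^i)=0,\quad\text{and that $\data(c)=1$ if $c$ is a start cell.} \]
Conjugation by the $\hop$-rotation takes $\tau_1(f')$ to $\tau_1(f'_{\hop})$, for any predicate $f'$. By Horner's rule and the identities in Lemma~\ref{lem:formula}, $\tau_1(f)$ has norm $O(m)$. Lemma~\ref{lem:ripple}, with the constant schedule of $2n+1$ rounds, gives an element $\psi$ of norm $O(n)$.

Call a root \emph{valid} if it is punctual and $f=1$ on its tree. The tour of a valid root has at least $N$ cells, since the $\hop$-orbit of its start cell carries a nonzero solution of the recurrence. Valid roots occur. Indeed, in the tree of Lemma~\ref{lem:graded}, flag $L-N$ cells at odd positions of the tour and give them data $0$. On the other $N$ cells write one period of a solution beginning with $1$.

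Call a valid root $o$ \emph{active} if $Y,Y'$ vanish on its tree and $R_1$ vanishes on its tour outside $c_0,\ldots,c_{N-1}$. For $\sigma\in\Alt(\{0,1\}^{N+3})$, let $\hat\sigma$ apply $\sigma$ to
\[ (Z(o),R_1(c_0),\ldots,R_1(c_{N-1})) \]
at every active root. Then $\sigma\mapsto\hat\sigma$ is an injective homomorphism to $\Aut(X)$. Its image $\mathcal H$ is simple, and $1\neq\psi\in\mathcal H$.

We claim that $\mathcal H\leq\GG$. Conjugating gates by powers of the $\nx$-rotation, we can apply any permutation to $(Z(o),R_1(o^-\cdot\nx^i))$ at all roots. For $0\leq i<N$, these elements preserve activity. They normalize $\mathcal H$, acting on it as conjugation by the corresponding permutations of $\{0,1\}^{N+3}$. Those permutations generate all permutations of the coordinates, and hence all NOT, CNOT and Toffoli gates, which generate $\Alt(\{0,1\}^{N+3})$ \cite{ShPrMaHa03}. So $\GG\cap\mathcal H$ is a nontrivial normal subgroup of $\mathcal H$, proving the claim. Since $N=\Omega(\gamma(n))$, the first assertion follows.

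The second follows by Salo's periodic point argument \cite[Section 4]{Sa25}. Under an embedding in $\Aut(B^{\Z^d})$, the image of $\psi$ has radius $O(n)$. It therefore moves a point with period $q$ in every coordinate direction, for some $q=O(n)$. The simple group $\mathcal H$ then acts faithfully on the $|B|^{q^d}$ such points. Hence $2^{N+3}\leq|B|^{q^d}$, and $\gamma(n)=O(n^d)$.
\end{proof}

\section{Nondeterministic computation on a ball}

Call a $k$-separated set $V\ni1$ \emph{$n$-admissible} if each of its points can be reached from $1$ within $V$ by at most $n+1$ steps of length at most $K$. Let $N_n$ be the largest size of an $n$-admissible set. Then $N_n\leq\gamma(K)^{n+1}$, so $N_n$ has $O(n)$ digits.

Knowing $N_n$ lets us certify that a tree has missed no nearby site. This use of a count resembles the inductive counting of Immerman and Szelepcs\'enyi \cite{Im88,Sz88}.

\begin{proposition}\label{prop:sim}
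\begin{enumerate}
\item From $1^n$ and $N\geq1$, one can compute in polynomial time a word that is nontrivial in $\GG$ if and only if $N\leq N_n$.
\item There is an algorithm which, given a nondeterministic machine $M$, an input $\xi$, $1^n$ and $N$, outputs a word $W_M(\xi,n,N)$, in polynomial time for each fixed $M$. For $n\geq n_0(M)$ and $N=N_n$, the following hold. If the word is nontrivial in $\GG$, then $M$ accepts $\xi$. If $M$ accepts $\xi$ within $w(n)/n^3$ steps, then the word is nontrivial.
\item If $G$ has word problem in NP, the word can be made independent of $N$, with $3$ replaced by a larger constant.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the first schedule of Lemma~\ref{lem:ripple}, for height $n+1$. Its predicates have short formulas, since depth is found by following $\up$. By Lemmas~\ref{lem:formula} and~\ref{lem:ripple}, a formula $f$ yields in polynomial time a word with the following property: it is nontrivial exactly when some configuration contains a tree $V(o)$ of height at most $n+1$ with $f=1$ on all its cells. It remains to choose $f$.

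The conditions below use a bounded number of nested quantifiers over polynomially many indices, together with comparisons and additions of binary numbers of polynomial length. So formulas for them can be written down in polynomial time.

\medskip\noindent\textbf{Names and counting.}
Fix a length $m$, to be chosen below. A \emph{node} is a flagged cell $c$. Its \emph{label} consists of the data bits of $c\cdot\nx^i$, $0\leq i<m$. The first field of the label is a number, $\name(c)$. We require:
\begin{itemize}
\item[(C1)] A start cell is a node with name $0$. For each node $c$ there is a least $i\in[1,2m]$ such that $c'=c\cdot\nx^i$ is a node. If $c'$ is a start cell, then $\name(c)+i\geq2N$. Otherwise $\name(c')=\name(c)+i$.
\end{itemize}
If this holds on $V(o)$, the name of each node is its position on the tour, and $|V(o)|\geq N$. In particular, names are unique within the tree. Conversely, a tour of length at least $\max(m,2N)$ can be cut into \emph{blocks} with lengths in $[m,2m)$, starting at $c_0$. Flagging their first cells gives nodes whose labels can be chosen independently. We can then satisfy (C1), provided that the positions fit in the name field.

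For the first assertion, use (C1) alone, with labels consisting of a name of $m=\lceil\log_22N\rceil$ bits. If it holds on $V(o)$, then $o^{-1}V(o)$ is $n$-admissible, so $N\leq N_n$. If $N\leq N_n$, prune a breadth-first tree of a largest admissible set to exactly $N$ vertices, and label it as above.

\medskip\noindent\textbf{Links and messages.}
From now on, numerical fields have a fixed length of $O(n)$ bits, enough to hold $2\gamma(K)^{n+1}$. A node $c$ is \emph{linked} to a node $c'$ if
\[ c'=c\cdot\nx^i\cdot\jump_g\cdot\pv^j,\qquad 0\leq i,j<2m,\quad g\in B_K, \]
where the site $u$ of $c\cdot\nx^i$ has depth at most $n$, and $ug$ is a site. If (C1) holds on $V(o)$ with $N=N_n$, then
\begin{equation}\label{eq:closed}
\text{every link from a node of $V(o)$ leads to a node of $V(o)$.}
\end{equation}
For otherwise $ug\notin V(o)$, and $o^{-1}(V(o)\cup\{ug\})$ is an $n$-admissible set of more than $N_n$ points.

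Let $M$ have $h$ one-sided tapes, with $\xi$ initially on the first and all heads at position $0$. A \emph{record} describes one step of a computation. It consists of a time $t$, a transition of $M$, head positions $p_1,\ldots,p_h$, and \emph{successor names} $s_0,\ldots,s_h$. Its \emph{$0$-key} is $t$, and for $j\geq1$ its \emph{$j$-key} is $(p_j,t)$, ordered lexicographically. A \emph{message} is a triple $(a,\rho,d)$ consisting of a name, a record and a counter.

Besides its name, the label of a node contains at most one record of its own, and at most $J$ messages. We take $J=O(n)$ large enough for the application of Lemma~\ref{lem:routing} below. Then $m=O(n^2)$, with constants computable from $M$. We require:
\begin{itemize}
\item[(C2)] If a node $c$ holds a message $(a,\rho,d)$, then either $c$ has name $a$ and own record $\rho$, or $c$ is linked to a node holding a message $(a,\rho,d')$ with $d'<d$.
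\item[(C3)] A start cell has its own record, which describes a legal first step of $M$ on $\xi$, at time $0$. It also holds a message whose record enters an accepting state.
\item[(C4)] Suppose that a node $c$ is not a start cell and has its own record $\rho$. For each $j\in[0,h]$, it holds a message whose record $\rho'$ has a smaller $j$-key than $\rho$, has $s_j=\name(c)$, and is compatible with $\rho$ as follows. If $j=0$, the time, state and head positions of $\rho$ are those resulting from the step $\rho'$. If $j\geq1$, the symbol that $\rho$ reads on tape $j$ is the one written there by $\rho'$ when their positions $p_j$ agree, and is the initial content of its position otherwise.
\end{itemize}
Checking memory through sorted lists of accesses is a standard device; compare \cite{GuSh89}. Let $f$ be the conjunction of (C1)--(C4). This defines $W_M(\xi,n,N)$. We now assume $N=N_n$.

\medskip\noindent\textbf{A nontrivial word gives a computation.}
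Suppose $f=1$ on $V(o)$. By \eqref{eq:closed}, (C2) and induction on $d$, each message $(a,\rho,d)$ in the tree is truthful: $\rho$ is the record of the unique node of the tree named $a$.

Let $P$ be the set of nodes of the tree that have their own record, and fix $j$. By (C4) and induction on the $j$-key, every $c\in P$ is reached from $c_0$ by following the names $s_j$ through $P$, with strictly increasing keys. The last node before $c$ is the one whose record is used in (C4). Since names are unique, all these chains are initial segments of one sequence. Thus this sequence lists $P$ in order of $j$-keys, and (C4) compares each record with its immediate predecessor in that order.

For $j=0$, this says that the records form a sequence of transitions with consistent states and head movements. For $j\geq1$, it says that each step reads on tape $j$ the symbol last written at that position, or the initial symbol if there was no earlier visit. So the records form a computation on $\xi$. By (C3) it reaches an accepting state.

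\medskip\noindent\textbf{A computation gives a nontrivial word.}
Suppose $M$ accepts $\xi$ in $t$ steps, where $1\leq t\leq w(n)/n^3$. Let the set of sites be a largest $n$-admissible set $V$, with a breadth-first tree rooted at $1$.

We claim that for $i\leq n$, each $g\in B_i$ is within distance $k$ of a site $u(g)$ of depth at most $i$. Take $u(1)=1$. By induction, $g\in B_i$ is within $k+1$ of a site of depth at most $i-1$. If no site were within $k$ of $g$, then $V\cup\{g\}$ would be a larger admissible set. So there is such a site, and it has depth at most $i$ because $2k+1\leq K$.

In particular $|V|\geq\gamma(n)/\gamma(k)\geq w(n)/\gamma(k)\geq n^3/\gamma(k)\geq m$ for large $n$. Cut the tour into blocks as above. Map $g\in B_n$ to the node beginning the block that contains $u(g)^-$, and let $\Gamma$ be the image of the graph $B_n[S]$. It is connected and contains $c_0$, and adjacent nodes of $\Gamma$ are linked in both directions. The fibers of the map have size at most $2m\gamma(k)$. By Lemma~\ref{lem:tw}, for large $n$,
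\[ \tw(\Gamma)+1\geq\frac{w(n)}{2m\gamma(k)}\geq\frac{tn^3}{2m\gamma(k)}>3t+1. \]

Let $\Gamma'$ be the graph on the $t$ steps which joins the first step to the last, and joins steps that are consecutive in any of the $h+1$ key orders. Its degrees are at most $2h+3$. Place the steps on nodes by Lemma~\ref{lem:routing}, and give these nodes the corresponding records. Whenever (C3) or (C4) requires a record at a node, copy it as a message along the path from its owner, using the distance along the path as the counter. Each node receives $O(\log|\Gamma|)=O(n)$ messages. Now $f=1$ on the tree, and the second assertion is proved.

\medskip\noindent\textbf{Many-one reductions.}
The number $N$ was needed only for \eqref{eq:closed}. For a site $u$, let $\omega(u)$ be the word of length $n+1$ over $B_K$ that lists the displacements from $u$ to its parent, from there to the next parent, and so on. Its letters can be read by formulas. If $u\in V(o)$, then $u\,\omega(u)=o$. So a site $ug$ lies in $V(o)$ if and only if
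\[ g\,\omega(ug)\,\omega(u)^{-1}=1\quad\text{in }G. \]
Suppose that $G$ has word problem in NP. By the Cook--Levin theorem, such equalities have certificates of $O(n^e)$ bits, for some $e\geq1$, checked by Boolean formulas computable in polynomial time. Drop the inequality involving $N$ from (C1). Store a certificate with each message, and require in (C2) that it certify the link used. Those links again stay in the tree. The rest of the proof is unchanged, with $m=O(n^{e+1})$ and with $e+2$ in place of $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, part 1]
Let $M$ recognize a language in $\mathrm{NTIME}(w(n^d)/n^{3d})$. Given a long input $\xi$, put $r=|\xi|^d$. Find $N_r$ by binary search, using Proposition~\ref{prop:sim}(1) and the word problem oracle. Then $W_M(\xi,r,N_r)$ is trivial exactly when $\xi$ is not in the language. For many-one reductions use Proposition~\ref{prop:sim}(3).
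\end{proof}

The function $w$ may be large only at sparse scales, and the reduction uses the number $N_n$. So we cannot simply quote the nondeterministic time hierarchy theorem to leave co-NP. The proof of that theorem by Fortnow and Santhanam \cite{FoSa17}, however, needs only one good scale.

\begin{proposition}\label{prop:diag}
If the word problem of $\GG$ is in co-NP, then $w$ is polynomially bounded.
\end{proposition}

\begin{proof}
Suppose that nontrivial words $W$ have binary witnesses of length exactly $p(|W|)$, checkable in polynomial time, where $p$ is a polynomial. By the recursion theorem, there is a nondeterministic machine $D$ that obtains its own description and acts as follows on input $(1^n,N,y)$. Write
\[ W_y=W_D((1^n,N,y),n,N),\qquad q=p(|W_\epsilon|), \]
where $\epsilon$ is the empty string. If $|y|<q$, then $D$ guesses witnesses for $W_{y0}$ and $W_{y1}$, and accepts if both are correct. Otherwise it accepts if $y$ is not a witness for $W_\epsilon$.

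For $N=N_n$ and $|y|\leq q$, the input has length polynomial in $n$. So $D$ halts within $n^e$ steps, for a constant $e$ and all large $n$. If $w$ is not polynomially bounded, choose a large $n$ with $w(n)\geq n^{e+3}$. By Proposition~\ref{prop:sim}, for $|y|\leq q$ the word $W_y$ is nontrivial exactly when $D$ accepts $(1^n,N_n,y)$. Hence
\[ W_\epsilon\neq1\iff W_y\neq1\text{ for all }y\in\{0,1\}^q\iff W_\epsilon\text{ has no witness}, \]
a contradiction.
\end{proof}

\section{Groups with large treewidth}

\subsection{From isoperimetry to treewidth}

Let $T\subset B_\ell$ be nonempty and symmetric, and let $T^{\leq s}$ be the set of products of at most $s$ of its elements. For finite $F\subset G$ put $\partial F=\{(g,t)\in F\times T: gt\notin F\}$, and define
\[ \Lambda(j)=\min\{|\partial F|/|F| : 0<|F|\leq2^j\}. \]
The first part of the next lemma is the inequality of Coulhon and Saloff-Coste \cite{CoSa93}. The second rests on an observation of Le Coz and Gournay \cite[Section 3]{LeGo19}: where $\Lambda$ drops, optimal sets are hard to cut. We also need to bound their diameter.

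\begin{lemma}\label{lem:drop}
\begin{enumerate}
\item If $|T^{\leq s}|\geq2^{j+1}$, then $\Lambda(j)\geq1/(2s)$.
\item If $\Lambda(j)-\Lambda(j+1)\geq2\theta|T|>0$, then $w(4\ell(j+1)/\theta)\geq\theta2^j/(8\ell|T|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|F|\leq2^j$, the average of $|Fb\setminus F|$ over $b\in T^{\leq s}$ is at least $|F|/2$. Each term is at most $s|\partial F|$. This proves the first part.

For the second, note that $\theta\leq1/2$. Let $F$ attain $\Lambda(j+1)$, so that $|F|>2^j$. Split it as $F_1\sqcup F_2$ with $0<|F_1|\leq|F|/2$. Twice the number of edges of $F[T]$ between the parts is
\[ |\partial F_1|+|\partial F_2|-|\partial F|\geq(\Lambda(j)-\Lambda(j+1))|F_1|\geq2\theta|T||F_1|. \]
So $F_1$ has at least $\theta|F_1|$ neighbors in $F_2$.

Thus balls of $F[T]$ grow by a factor $1+\theta$ at each step until they contain more than half of $F$. The diameter is therefore at most $2\lceil(j+1)/\theta\rceil\leq3(j+1)/\theta$. After a translation, $F\subset B_{3\ell(j+1)/\theta}$.

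Suppose that deleting $Q\subset F$ leaves components of size at most $|F|/2$. Either $|Q|\geq|F|/2$, or some union of components has size between $|F|/4$ and $|F|/2$. The outside neighbors of such a union lie in $Q$. In both cases $|Q|\geq\theta|F|/4$. So $\tw(F[T])+1\geq\theta2^j/4$, and Lemma~\ref{lem:tw}(2) applies.
\end{proof}

\begin{lemma}\label{lem:slow}
Suppose that $|T^{\leq s}|\geq2^{j+1}$ and $|T^{\leq\rho}|\leq2^J$, for integers with $\rho\geq4sJ|T|>0$. Then $w(8\ell\rho^2)\geq2^j/(16\ell\rho^2)$.
\end{lemma}

\begin{proof}
For some $i<\rho$ we have $|T^{\leq i+1}|/|T^{\leq i}|\leq2^{J/\rho}\leq1+J/\rho$. Hence $\Lambda(J)\leq|T|J/\rho\leq1/(4s)$, whereas $\Lambda(j)\geq1/(2s)$. At some index in $[j,J)$, the function $\Lambda$ therefore drops by at least $1/(4sJ)\geq|T|/\rho$. Apply Lemma~\ref{lem:drop}(2) there, with $\theta=1/(2\rho)$.
\end{proof}

\subsection{Amenable groups}

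We use the one-scale form of Gromov's theorem due to Breuillard, Green and Tao \cite[Corollary 11.2]{BrGrTa12}:
\begin{equation}\label{eq:BGT}
\text{if $G$ is not virtually nilpotent, then }\gamma(2s)/\gamma(s)\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $T=S$. As $G$ is infinite and amenable, $\Lambda(j)$ is positive and tends to $0$. Since $\prod_{j\geq2}(1-j^{-2})>0$, there are infinitely many $j$ with $\Lambda(j)-\Lambda(j+1)\geq\Lambda(j)/j^2$. By \eqref{eq:BGT} and Lemma~\ref{lem:drop}(1), $\Lambda(j)\geq2^{-o(j)}$. Along these $j$, Lemma~\ref{lem:drop}(2) gives
\[ w(2^{o(j)})\geq2^{j-o(j)}. \]
So $w$ is not polynomially bounded, and by Proposition~\ref{prop:diag} the word problem of $\GG$ is not in co-NP.

The equivalence now follows from the results of \cite{Sa25} listed in the introduction. Virtually nilpotent groups satisfy the co-NP bound. Nonamenable groups have exponential growth, so they carry CA groups with PSPACE-hard word problem, which is not in co-NP if $\mathrm{NP}\neq\mathrm{PSPACE}$. If instead $\mathrm{NP}=\mathrm{PSPACE}$, then all CA groups on $F_2$ have word problem in co-NP.
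\end{proof}

\subsection{co-NEXPTIME-hardness}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Every NEXPTIME language is in $\mathrm{NTIME}(w(n^d)/n^{Cd})$ for some $d$ if $w$ is at least stretched exponential, whatever the constant $C$. So by Theorem~\ref{thm:B}, hardness follows from such a bound on $w$. By Lemma~\ref{lem:tw}, we may prove the bound assuming that $G$ itself is of one of the four types.

\medskip\noindent\textbf{Solvable groups.}
By the Milnor--Wolf theorem, $G$ has exponential growth. Let $G^{(i)}$ be its derived series, let $n$ be large, and put $\ell_i=n^{2+6i}$. Choose the largest $i$ with $|G^{(i)}\cap B_{\ell_i}|>4^n$. It exists, since $i=0$ qualifies and the series terminates.

Put $P_0=\{1\}$. For $q<n$, choose $g_{q+1}\in G^{(i)}\cap B_{\ell_i}$ outside $P_q^{-1}P_q$, and put $P_{q+1}=P_q\sqcup P_qg_{q+1}$. This is possible because $|P_q|=2^q$. For $T=\{g_1^{\pm1},\ldots,g_n^{\pm1}\}$ we get $|T^{\leq n}|\geq2^n$.

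Let $\rho=n^5$. As $G^{(i)}/G^{(i+1)}$ is abelian, $T^{\leq\rho}$ meets at most $(2\rho+1)^n$ cosets of $G^{(i+1)}$. Two of its elements in the same coset differ by an element of $G^{(i+1)}\cap B_{2\rho\ell_i}$. There are at most $4^n$ such elements, since $2\rho\ell_i\leq\ell_{i+1}$. Hence $|T^{\leq\rho}|\leq2^{n^2}$. Lemma~\ref{lem:slow}, with $s=n$, $j=n-1$ and $J=n^2$, gives $w(n^C)\geq2^n/n^C$ for a constant $C$.

\medskip\noindent\textbf{Intermediate growth.}
Suppose $\gamma(n)\leq\exp(n^\alpha)$ for large $n$, with $\alpha<1$. Choose an integer $e$ with $e(1-\alpha)>1$. Apply Lemma~\ref{lem:slow} with $T=S$, $s=n$, $\rho=n^e$, $j=\lfloor\log_2\gamma(n)\rfloor-1$ and $J=\lceil\log_2\gamma(\rho)\rceil$. For a constant $C$ and all large $n$, it gives
\begin{equation}\label{eq:intermediate}
w(n^C)\geq\gamma(n)/n^C.
\end{equation}

\medskip\noindent\textbf{Products.}
Let $F,F'$ be the $n$-balls of the two factors, and let $q=\min(|F|,|F'|)$. Choose distinct $g_1,\ldots,g_q\in F$ and distinct $g_1',\ldots,g_q'\in F'$. The sets $(\{g_i\}\times F')\cup(F\times\{g_i'\})$ are connected, intersect pairwise, and cover no point more than twice. Lemma~\ref{lem:tw}(1), with $\Gamma'$ the complete graph on $q$ vertices, gives $w(2n)\geq q/2$.

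\medskip\noindent\textbf{Hyperbolic groups.}
For groups of the fourth type, \cite[Theorem 1.8]{BeGeTe26} gives constants $t,\lambda>0$ with the following property. For large $n$, one must delete $\Omega(e^{\lambda n})$ vertices from the $t$-neighborhood of the $n$-sphere to leave components of at most half its size. Hence $w(n+t)=\Omega(e^{\lambda n})$. A related bound on the separation profile is in \cite{HuMa25}.

\medskip
Finally, if $G$ has word problem in NP, its balls can be constructed in exponential time. On a full shift, nontriviality is then in NEXPTIME by guessing a pattern on a ball, as in \cite{Sa25}.
\end{proof}

On groups of slow growth, should they exist, the whole volume is available as computation time.

\begin{corollary}
If $G$ is not virtually nilpotent and $\gamma(n)\leq\exp(n^\alpha)$ for some $\alpha<1$ and all large $n$, then the word problem of $\GG$ is hard for co-$\mathrm{NTIME}(\gamma(n^d))$, for every $d$, under Turing reductions.
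\end{corollary}

\begin{proof}
Theorem~\ref{thm:B} and \eqref{eq:intermediate} give hardness for time $\gamma(n^{2d})/n^{8dC}$. By \eqref{eq:BGT}, $\gamma(s^2)/\gamma(s)$ eventually exceeds every power of $s$.
\end{proof}

\section{Upper bounds and hyperbolic groups}

\subsection{The space bound}

\begin{proof}[Proof of Theorem~\ref{thm:B}, part 2]
Let the generators have radius at most $r$. A word $f_n\cdots f_1$ is nontrivial if and only if one can assign columns $(x_0(g),\ldots,x_n(g))\in A^{n+1}$ to the points $g\in B_{rn}$ subject to these constraints: $x_n(1)\neq x_0(1)$, and for $g\in B_{r(n-i)}$ the symbol $x_i(g)$ is obtained from $x_{i-1}$ by the local rule of $f_i$. Each constraint concerns a clique of $\Gamma=B_{rn}[B_{2r}]$. By Lemma~\ref{lem:tw}, this graph has treewidth $O(w(3rn))$.

Represent vertices by their shortlex least words. Vertices can then be enumerated, and adjacency tested, in polynomial space. Given a stored set $P$ of vertices, Savitch's algorithm tests connectivity in $\Gamma-P$ using polynomial extra space. So we can also enumerate the components of $\Gamma-P$, each by its least vertex, and compute their sizes.

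Given an assignment on $P$ and a component $F$ of $\Gamma-P$, we decide recursively whether it extends to $F$ so as to satisfy all constraints meeting $F$. By exhaustive search, find a smallest $Q\subset F$ such that the components of $F-Q$ have size at most $|F|/2$. For each assignment on $Q$, check the constraints within $P\cup Q$, and recurse into each of these components. This is correct because a clique meets at most one of them. We start from $P=\emptyset$. The recursion has depth $O(\log|\Gamma|)=O(n)$, and each level stores $O(w(3rn))$ vertices with their columns.
\end{proof}

\subsection{Splittings}

\begin{lemma}\label{lem:split}
Let a hyperbolic group $G$ be the fundamental group of a finite graph of groups with finite or two-ended edge groups. If $w_H$ is polynomially bounded for each vertex group $H$, then so is $w_G$.
\end{lemma}

\begin{proof}
The edge and vertex groups are quasiconvex, hence undistorted \cite[Proposition 1.2]{Bo98}. In the Bass--Serre tree, choose a finite subtree $T_0$ containing a vertex $v_0$ and all $sv_0$, $s\in S$. The bags
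\[ X_v=\{g\in B_n: v\in gT_0\} \]
form a tree decomposition of $B_n[S]$. Let $D$ consist of $S$ and all $b\in G$ such that $T_0$ and $bT_0$ share an edge. Apart from $S$, this is a finite union of cosets of edge stabilizers. So $D_n=D\cap B_{2n}$ has $O(n)$ elements. For adjacent $v,v'$, the set $X_v\cap X_{v'}$ is a clique in both $X_v[D_n]$ and $X_{v'}[D_n]$. Gluing along these cliques gives a graph containing $B_n[S]$. It thus suffices to bound the treewidth of each $X_v[D_n]$.

Choose $g_0\in X_v$, and let $H$ be the stabilizer of $v_1=g_0^{-1}v\in T_0$. The set $\{g: g^{-1}v_1\in T_0\}$ is a disjoint union of cosets $Hf$, with $f$ in a finite set $F$ depending only on $v_1$. The map $g_0hf\mapsto h$ sends $X_v$ into a ball of radius $O(n)$ in $H$, and is at most $|F|$-to-one. The images of adjacent vertices differ by an element of $H\cap FD_nF^{-1}$. This set has $O(n)$ elements, each of length $O(n)$ in $H$. The two parts of Lemma~\ref{lem:tw} now give $\tw(X_v[D_n])=O(n^2w_H(O(n)))$. There are only finitely many choices of $v_1$.
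\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Louder and Touikan \cite[Corollary 2.7]{LoTo17}, $G$ has a finite hierarchy of splittings over finite and two-ended subgroups, in which each terminal group is elementary, virtually Fuchsian, or of the fourth type in Theorem~\ref{thm:C}. The last type occurs exactly when the conformal dimension exceeds $1$. For both statements in this form, see \cite[Corollary 1.2 and its proof]{CaMa22}. As $G$ has word problem in P, Theorem~\ref{thm:C} settles that case.

In the other case, the terminal groups have polynomially bounded $w$. Indeed, $w$ is bounded for free groups. Closed orientable surface groups of genus at least two split over $\Z$ with free vertex groups, so Lemma~\ref{lem:split} covers them. A polynomial bound passes from a finite-index subgroup $H$ to the whole group $HF$, by Lemma~\ref{lem:tw} applied to $hf\mapsto h$.

Applying Lemma~\ref{lem:split} up the hierarchy, we find that $w_G$ is polynomially bounded. By Theorem~\ref{thm:B}, all CA groups on $G$ have word problem in PSPACE. As $G$ has exponential growth, one of them has PSPACE-hard word problem by \cite[Theorem B]{Sa25}.
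\end{proof}

\section{Open questions}

Let $G$ have word problem in NP. Suppose that some language in NEXPTIME requires space $2^{n^\varepsilon}$ at all large input lengths, for some $\varepsilon>0$. Then Theorem~\ref{thm:B} answers Salo's question in full: co-NEXPTIME-completeness occurs on $G$ if and only if $w_G$ is at least stretched exponential. Between polynomial and stretched exponential treewidth, our bounds do not in general identify a complexity class.

\begin{question}
Is there a finitely presented group for which $w$ is neither polynomially bounded nor at least stretched exponential? How hard are the word problems of CA groups on it?
\end{question}

For groups with a hard word problem, our reduction queries the oracle to find $N_n$.

\begin{question}
Does the first part of Theorem~\ref{thm:B} hold with many-one reductions for every $G$?
\end{question}

Theorem~\ref{thm:E} sees only the degree of growth, so it does not distinguish nilpotent groups from abelian ones.

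\begin{question}
If $\Aut(A^G)$ embeds in $\Aut(B^{\Z^d})$, must $G$ be virtually abelian?
\end{question}

\end{document}
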